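\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ka}{\kappa}

\title{Hyperon axial charges from a hidden conserved charge\\ of chiral solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For large $N_C$ baryons emerge as solitons, and hyperons follow from
quantizing the flavor orientation of the soliton. We show that the
collective Hamiltonian, symmetry breaking included, has an additional
conserved charge. For spin $\frac12$ its eigenvalue is an algebraic function
of the baryon mass. This yields closed formulas for the strange axial charges,
for $g_A/g_V$ in all strangeness changing octet decays and for $g_A$ of the
nucleon. They contain only the energy levels and their first derivatives,
and hold to all orders in symmetry breaking for every odd $N_C\ge3$.
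For the leading axial current we obtain an exact sum rule among four hyperon
decays. We also prove that its strange matrix element in the proton decreases
monotonically, and asymptotically like the cube of the scalar strangeness content.
\end{abstract}

\section{INTRODUCTION}

When the number of colors $N_C$ is large, baryons can be described as
solitons of a chiral meson theory \cite{Wi79,Sk61}. With three flavors the
hedgehog has an orientation $A\in{\rm SU(3)}$ whose quantization generates
the hyperons \cite{Gu84}. In the rigid rotator approach the Hamiltonian is
\begin{equation}
H=M_{\rm cl}+\frac{\vec J^{\,2}}{2\alpha^2}
+\frac{1}{2\beta^2}\sum_{\alpha=4}^7R_\alpha^2
+\frac{\gamma}{2}\,(1-D_{88}),\qquad R_8=\frac{N_C}{2\sqrt3}.
\label{H}
\end{equation}
Here $R_a$ are the right generators and $D_{ab}$ is the adjoint
representation of $A$. The eigenfunctions depend on symmetry breaking only through
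$g=\frac32\gamma\beta^2$. Including the rotational $1/N_C$ corrections, the
axial charge operator reads \cite{We00}
\begin{equation}
\int d^3r\,A_i^{a}=c_1D_{ai}-c_2D_{a8}R_i
+c_3\sum_{\alpha,\beta=4}^7d_{i\alpha\beta}D_{a\alpha}R_\beta .
\label{cur}
\end{equation}
We call the $c_1$ term the leading current.

Yabu and Ando \cite{Ya88} reduced (\ref{H}) to coupled differential equations
which they solved numerically. On this basis, and using the results of
\cite{Pa89,Pa90}, Weigel \cite{We98} pointed out that the strange axial charge
$\Delta s$ of the proton loses about half of its symmetric value at realistic
$g$, while hyperon decays are much less affected. He later extended the
numerical study to the full operator (\ref{cur}) \cite{We00}; for reviews see
\cite{We96,We25}. The analytic results known to us are expansions, in the strange
quark mass \cite{Pa89,Ki97} or in $1/N_C$ \cite{Ka90}. They include a first
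order sum rule among six decay constants \cite{Ki97}. In the realistic range
$5\lesssim g\lesssim8$, however, first order wave functions are of limited
validity \cite{We00}.

Here we express these matrix elements exactly through the spectrum of $H$.
The tool is a conserved charge. Its existence is natural because (\ref{H})
resembles a heavy symmetric top. Generalized Lagrange tops and magnetic
pendulums on adjoint orbits are classically integrable \cite{Ra82,Bo08}, and
related commuting quantum Hamiltonians occur in Gaudin models \cite{Fe10}.
We know of no application of this structure to (\ref{H}), and we derive all
that is needed directly.

\section{BARYON STATES AND THE CONSERVED CHARGE}

Put $N_C=2k+1\ge3$ and $m=k+2$. It is convenient to extend the wave functions to
U(3) by $\Psi(e^{i\theta}A)=e^{iN_C\theta}\Psi(A)$. The right generators are
the derivations
\begin{equation}
R_{ij}A_{fl}=\delta_{jl}A_{fi},\qquad
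R_{ij}\bar A_{fl}=-\delta_{il}\bar A_{fj},\qquad R_{ij}^\dagger=R_{ji},
\end{equation}
and the constraint becomes $R_{33}=0$, $R_{11}+R_{22}=N_C$. From now on the
indices $a,b,c$ take the values $1,2$ and are summed when repeated. Spin is
generated by $J_{ab}=R_{ab}-\frac12\delta_{ab}R_{cc}$. For flavors $f,e$ define
\begin{equation}
P^{fe}_{ij}=A_{fi}\bar A_{ej},\qquad p^{fe}=P^{fe}_{33},\qquad
L^{fe}=\sum_{i,j=1}^3P^{fe}_{ji}R_{ij}.
\label{L}
\end{equation}
The $L^{fe}$ are the vector charges, and $L^{33}=n$ is minus the strangeness.
We drop flavor labels where no confusion can arise. Both $X=R$ and $X=P$ obey
$[R_{ij},X_{rs}]=\delta_{jr}X_{is}-\delta_{is}X_{rj}$. With
\begin{equation}
T_{ab}=R_{3b}R_{a3},\qquad F_{ab}=R_{3b}P_{a3},\qquad G_{ab}=P_{3b}R_{a3}
\end{equation}
this gives
\begin{equation}
[T_{ab},p]=F_{ab}-G_{ab}=-[T_{cc},P_{ab}].
\label{key}
\end{equation}

Abbreviate $\xi_a=A_{3a}$, $z_f=A_{f3}$ and
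$x=\xi_a\bar\xi_a=1-|z_3|^2=\frac23(1-D_{88})$. Then
\begin{equation}
H=M_{\rm cl}+\frac{\vec J^{\,2}}{2\alpha^2}+\frac{h+N_C/2}{2\beta^2},\qquad
h=W_{aa},\qquad W_{ab}=T_{ab}+gP^{33}_{ab}.
\end{equation}
{\it For every $g$ and every spin, $H$ commutes with}
\begin{equation}
K=W_{ab}J_{ba}.
\end{equation}
Indeed, $J_{ba}$ commutes with $h=T_{cc}+g(1-p^{33})$, so that
\[
[h,K]=[T_{cc},T_{ab}J_{ba}]
+g\left([T_{cc},P^{33}_{ab}]+[T_{ab},p^{33}]\right)J_{ba}.
\]
The second term vanishes by (\ref{key}). The first vanishes because $T_{cc}$
is a combination of Casimir operators of U(3) and of U(2)$\times$U(1), while
$T_{ab}J_{ba}$ is a U(2)$\times$U(1) invariant polynomial in the generators.

Now consider a spin $\frac12$ doublet,
$J_{ab}\Psi_c=\delta_{bc}\Psi_a-\frac12\delta_{ab}\Psi_c$. For any tensor
$X_{ab}$ let
\begin{equation}
X_\pm=\tfrac12X_{aa}\pm X_{ab}J_{ba},\qquad\mbox{so that}\qquad
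X_+\Psi_c=X_{cb}\Psi_b .
\end{equation}
The operators $W_++m$ and $W_-$ commute with each other, with isospin and with
$L^{33}$. Call their eigenvalues $\ka_+$ and $\ka_-$, and that of $h$ $E$.
Introduce the spin zero functions
\[
\phi_+=R_{3a}\Psi_a,\quad \chi_+=\bar\xi_a\Psi_a,\quad
\phi_-=\epsilon_{ab}R_{a3}\Psi_b,\quad \chi_-=\epsilon_{ab}\xi_a\Psi_b .
\]
The $\chi_\pm$ determine the state, because
$x\Psi_c=\xi_c\chi_++\epsilon_{bc}\bar\xi_b\chi_-$. Since
$R_{cb}\Psi_b=m\Psi_c$, the eigenvalue equations are
\begin{equation}
\ka_+\Psi_c=R_{c3}\phi_++g\xi_c\chi_+,\qquad
\ka_-\Psi_c=\epsilon_{bc}\left(R_{3b}\phi_-+g\bar\xi_b\chi_-\right).
\end{equation}
Contract the first with $\epsilon_{ac}\xi_a$ and $\epsilon_{ac}R_{a3}$, and the
second with $\bar\xi_c$ and $R_{3c}$. With $M=\epsilon_{ab}\bar\xi_aR_{3b}$
the result is
\begin{equation}
\begin{aligned}
\ka_+\chi_-&=M^\dagger\phi_+,&\qquad \ka_+\phi_-&=-gM^\dagger\chi_+,\\
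\ka_-\chi_+&=-M\phi_-,& \ka_-\phi_+&=gM\chi_- .
\end{aligned}
\label{four}
\end{equation}
Spin zero functions depend only on $z$, $\bar z$ and $\det A$. On them
$M^\dagger=\det A\,(\bar z_2\partial_{z_1}-\bar z_1\partial_{z_2})$.
The rotations of $(z_1,z_2)\in\mathbb R^4$ are generated by two SU(2) algebras
with equal Casimir operators. One is isospin. Up to the phase $\det A$, the
operators $M$ and $M^\dagger$ are the ladder operators of the other, whose weight
is $(R_{33}-L^{33})/2$. On $\phi_\pm,\chi_\pm$ this weight is $(-n\pm1)/2$. Hence
$M^\dagger M\chi_-=\rho\chi_-$ and $MM^\dagger\chi_+=\rho\chi_+$, where
\begin{equation}
\rho=\left(I+\tfrac12\right)^2-\tfrac14n^2=1,\,0,\,2,\,0
\quad\mbox{for}\quad N,\,\Lambda,\,\Sigma,\,\Xi .
\end{equation}
As $\chi_\pm$ cannot both vanish, (\ref{four}) implies
\begin{equation}
\boxed{\;\ka_++\ka_-=E+m,\qquad \ka_+\ka_-=\rho\,g .\;}
\label{alg}
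\end{equation}
The eigenvalue $q=\ka_+-\ka_-$ of $2K+m$ is therefore tied to the mass by
\begin{equation}
q^2=(E+m)^2-4\rho g .
\label{q}
\end{equation}
The sign of $q$ will be fixed below.

It remains to identify the baryons, which are the lowest states of given $I$
and $n$. We take $I_3=I$. The Haar measure gives $x$ the density $2x$ and makes
$|z_2|^2/x$ uniform on $[0,1]$. We write $c=\sqrt{1-x}$.

For $\Lambda$ and $\Xi$ we have $I=(n-1)/2$, so the weight $-(n+1)/2$ does not
occur. Thus $\phi_-=\chi_-=0$, $\ka_-=0$ and $q=E+m$. The wave function is
$\Psi_c=(\det A)^k\bar z_3^{\,k-n+1}\bar z_2^{\,n-1}\xi_c\,u(x)$. It minimizes
the integral of $xc^2u'^2+gxu^2$ with weight $x^{n+1}c^{2(k-n+1)}$, at fixed
norm. This is a Sturm--Liouville problem and its lowest level is simple.

For $N$ and $\Sigma$ we have $I=(n+1)/2$ and $\rho=n+1$. The quantum numbers fix
each of $\chi_\pm$ up to a function of $x$, so the general wave function is
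\begin{equation}
\Psi_c=\Phi\left[vA_{1c}-w\,z_1\bar z_3\,\xi_c\right],\qquad
\Phi=(\det A)^k\bar z_3^{\,k-n}\bar z_2^{\,n},\qquad w=\frac{u-v}{x},
\label{ans}
\end{equation}
with two functions $u(x)$ and $v(x)$. In terms of $f_+=c^{k-n+1}u$ and
$f_-=\sqrt\rho\,c^{k-n}v$ we normalize to $\int_0^1x^\rho(f_+^2+f_-^2)\,dx=1$.
Evaluating $\sum_{a,c}|R_{a3}\Psi_c|^2$ gives
\begin{equation}
\la h\ra=\int_0^1dx\,x^{\rho+1}\left\{c^{2(k-n+1)}
\left[c^2u'^2+\rho v'^2+\rho w^2\right]+g(f_+^2+f_-^2)\right\}.
\label{form}
\end{equation}
This form does not increase under $(u,v)\to(|u|,|v|)$, and it couples $u$ to $v$.
By the Perron--Frobenius argument the lowest level is simple and $u,v>0$ on
$(0,1)$. All four baryons are thus eigenstates of $K$ and depend analytically on
$g$. At $g=0$ they have $E=\ka_-=0$ and $\ka_+=m$.

From (\ref{ans}), with $\Phi_1=M^\dagger(\Phi z_1)=\Phi\bar z_2\det A$, one finds
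\[
\chi_-=\Phi_1v,\quad\phi_-=\Phi_1\bar z_3(w-v'),\quad
\chi_+=-\Phi z_1\bar z_3u,\quad\phi_+=\Phi z_1(mu-\rho w-c^2u').
\]
The first line of (\ref{four}) now replaces the two second order equations of
\cite{Ya88} by two of first order,
\begin{equation}
v'=w-\frac{\ka_-}{\rho}\,u,\qquad c^2u'=mu-\rho w-\ka_+v .
\label{first}
\end{equation}
The exponents are $0,-\rho-1$ at $x=0$ and $0,\rho-m$ at $x=1$. The negative
ones would make $\Psi$ unbounded. Hence $u$ and $v$ are entire, with $u(0)=v(0)>0$
and $v(1)>0$. The Taylor coefficients of $u$ obey, for $j\ge1$ and $u_{-1}=0$,
\[
\frac{j(j+1+\rho)}{j+1}\,u_j=B_ju_{j-1}+\frac gj\,u_{j-2},\qquad
B_j=j-1+m-\frac{\ka_+}{j}-\frac{\ka_-}{j+1}.
\]
An entire $u$ corresponds to the minimal solution of this recursion. The ratios of
such a solution are given by the associated continued fraction (Pincherle's
theorem \cite{Ga67}), so
\begin{equation}
B_1+\cfrac{C_1}{B_2+\cfrac{C_2}{B_3+\cdots}}=0,\qquad
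C_j=g\,\frac{j(j+1+\rho)}{(j+1)^2}.
\label{cf}
\end{equation}
With $\ka_-=\rho g/\ka_+$ this is a single equation for $\ka_+$. Its expansion is
shown in table \ref{tab}. For $\Lambda$ and $\Xi$ the entries follow from
$E=g\la x\ra-g^2\,{\rm Var}(x)/(k+4)+\ldots$, with the moments taken in the above
weight. The coefficient for $E_N$ reproduces the known second order shift
$-0.029(\gamma\beta^2)^2$ \cite{We98}.

\begin{table}[ht]
\centering
\caption{Coefficients of $g/15$ and of $g^2/3375$ for $N_C=3$.}
\label{tab}
\medskip
\begin{tabular}{l|cccc}
\hline
 & $N$ & $\Lambda$ & $\Sigma$ & $\Xi$\\
\hline
$\ka_+$ & $2,\ 7$ & $9,\ -27$ & $1,\ 13$ & $12,\ -18$\\
$E$ & $7,\ -43$ & $9,\ -27$ & $11,\ -37$ & $12,\ -18$\\
$q$ & $-3,\ 57$ & $9,\ -27$ & $-9,\ 63$ & $12,\ -18$\\
\hline
\end{tabular}
\end{table}

\section{AXIAL CHARGES TO ALL ORDERS}

Between spin $\frac12$ states a vector operator is determined by its scalar
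product with the spin. The three terms of (\ref{cur}) are proportional to the
traceless parts of $P_{ab}$, of $p\,J_{ab}$ and of $P_{a3}R_{3b}+P_{3b}R_{a3}$.
The last tensor equals $U_{ab}+P_{ab}-\delta_{ab}\,p$, where $U=F+G$.
The axial charge of the current $\bar q_f\gamma_3\gamma_5q_e$ is therefore the
matrix element of
\begin{equation}
{\cal A}^{fe}=\left[a_1(P_+-P_-)+a_2(P_++P_-)+a_3(U_+-U_-)\right]^{fe}.
\label{A}
\end{equation}
In the conventions of \cite{We00}, $a_1=-(c_1+c_3/2)/3$, $a_2=\sqrt3c_2/2$ and
$a_3=-c_3/6$. The singlet charge implied by (\ref{A}) is $2a_2$, which is the
choice made there. The leading current has $a_2=a_3=0$.

Let a dot denote $d/dg$. Since $\dot W_\pm=P^{33}_\pm$, the Hellmann--Feynman
theorem gives for the strange current
\begin{equation}
\la P_\pm\ra=\dot\ka_\pm,\qquad\la p\ra=1-\dot E,\qquad\la L\ra=n .
\label{diag}
\end{equation}
For a decay $B\to B'$ we take matrix elements of $[L^{13},W_\pm]=gP^{13}_\pm$.
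In this section primes refer to $B'$. We obtain
\begin{equation}
\la P_\pm\ra=\pi_\pm\,g_V,\qquad\la p\ra=-(\pi_++\pi_-)\,g_V,\qquad
\la L\ra=g_V,\qquad\pi_\pm=\frac{\ka_\pm-\ka'_\pm}{g}.
\label{off}
\end{equation}
The relation for $\la p\ra$ is the familiar one between the divergence of the vector
current and the mass difference. The charge $K$ supplies its axial partner.
For $a_3=0$ we thus have
\begin{equation}
\boxed{\;\Delta s_B=a_1\dot q_B+a_2\dot E_B,\qquad
r_{BB'}\equiv\frac{g_A}{g_V}
=a_1\frac{q_B-q_{B'}}{g}+a_2\frac{E_B-E_{B'}}{g}.\;}
\label{main}
\end{equation}
For $g\to0$, table \ref{tab} returns the Cabibbo scheme with $F=a_1/2+a_2/6$
and $D=(9a_1-a_2)/10$.

Two consequences hold for all $g$, $N_C$, $a_1$ and $a_2$. The first is
\begin{equation}
r_{BB'}(g)=\frac1g\int_0^gd\tilde g\,
\left[\Delta s_B(\tilde g)-\Delta s_{B'}(\tilde g)\right].
\label{avg}
\end{equation}
This replaces the SU(3) relation $r_{BB'}=\Delta s_B-\Delta s_{B'}$. A decay
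measures the average of that difference over all strengths of symmetry breaking
up to the physical one. In particular its first order correction is exactly half
that of the difference. For the leading current and $N_C=3$, table \ref{tab} gives the
relative first order changes, in units of $\gamma\beta^2$,
\[
\Delta s_N:\,-\tfrac{19}{75},\qquad r_{\Lambda N}:\,-\tfrac{7}{150},\qquad
r_{\Sigma N}:\,-\tfrac{1}{150},\qquad r_{\Xi\Lambda}:\,\tfrac1{50},\qquad
r_{\Xi\Sigma}:\,-\tfrac{9}{350}.
\]
The second consequence is that the two paths from $\Xi$ to $N$ agree:
\begin{equation}
r_{\Xi\Lambda}+r_{\Lambda N}=r_{\Xi\Sigma}+r_{\Sigma N}.
\label{loop}
\end{equation}
Both sides are $2F$ in the symmetric limit, and the equality survives arbitrarily
strong distortion of the wave functions. In the order written, the measured
ratios are $0.25(5)$, $0.718(15)$, $1.22(5)$ and $-0.340(17)$ \cite{PDG}.
The two sides are then $0.97(5)$ and $0.88(5)$.

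The $a_3$ term can also be evaluated. For $e=3$ there are four linear
relations for the four matrix elements $\la F_\pm\ra$, $\la G_\pm\ra$. Equation
(\ref{key}) gives two of them, and reordering (\ref{L}) gives a third:
\begin{align}
\la F_\pm-G_\pm\ra&=(\ka'_\pm-\ka_\pm)\la p\ra,\label{r1}\\
L&=(k+2)P_++(k+1)P_--2p+U_++U_- .\label{r2}
\end{align}
For the fourth note that $G_{ab}=z_f\bar\xi_bR_{a3}$. The definitions and one
integration by parts yield
\[
\la G_-\ra=\la\chi'_-|z_f\phi_-\ra,\qquad
\la G_++P_+-p\ra=\la\phi'_+|z_f\chi_+\ra .
\]
Because $M$ commutes with $z_f$, (\ref{four}) gives
$\ka'_+\la\chi'_-|z_f\phi_-\ra=\la\phi'_+|z_fM\phi_-\ra
=-\ka_-\la\phi'_+|z_f\chi_+\ra$. That is,
\begin{equation}
\ka'_+\la G_-\ra+\ka_-\la G_++P_+-p\ra=0 .
\label{r3}
\end{equation}
Put $\Gamma=2\la G_++G_-+P_+-p\ra$. Then (\ref{r3}) reads
$2(\ka'_+-\ka_-)\la G_-\ra=-\ka_-\Gamma$, and (\ref{r1}), (\ref{r2}) lead to
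\begin{equation}
\begin{aligned}
\Gamma&=\la L\ra-k\la P_+\ra-(k+1)\la P_-\ra+(E-E')\la p\ra,\\
\la U_+-U_-\ra&=\frac{\ka'_++\ka_-}{\ka'_+-\ka_-}\,\Gamma
-2\la P_+\ra+(2-q+q')\la p\ra .
\end{aligned}
\label{U}
\end{equation}
The denominator is analytic in $g$ and equals $m$ at $g=0$. Any zeros are
isolated, and there (\ref{U}) is to be read as a limit. Inserting (\ref{diag}) or
(\ref{off}) completes the solution for $\Delta s_B$ and $r_{BB'}$ with the full
current.

For a decay, the coefficient of $a_3$ in $r_{BB'}$ is
\[
1-(k+4)\pi_+-(k+3)\pi_--2g\pi_-(\pi_++\pi_-)
+\frac{2\ka_-}{\ka'_+-\ka_-}\,\frac{\Gamma}{g_V}.
\]
Only the last two terms can violate (\ref{loop}). They vanish for
$\Xi\to\Lambda$. For $N_C=3$, table \ref{tab} shows that they add up to
$\frac{4g}{45}(1+\ell g/225+\ldots)$, with $\ell=-2$ for $\Lambda\to N$ and $\ell=14$ for
$\Xi\to\Sigma$. For $\Sigma\to N$ they give $-4g^2/675+\ldots$. The first order
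cancels, leaving
\begin{equation}
r_{\Xi\Lambda}+r_{\Lambda N}-r_{\Xi\Sigma}-r_{\Sigma N}
=-\frac{a_3}{1125}\,(\gamma\beta^2)^2+O(g^3).
\end{equation}

\section{THE NUCLEON}

Let $S=-\dot q=\dot\ka_--\dot\ka_+$, so that the leading current has
$\Delta s=-a_1S$. By (\ref{diag}), $\dot\ka_\pm=\int_0^1x^{\rho+1}f_\pm^2\,dx$.
The scalar strangeness content is $X_s=\frac13\la1-D_{88}\ra=\dot E/2$.

We first show that $S>0$, treating $N$ and $\Sigma$ together. By (\ref{first})
the ratio $t=f_+/f_-$ obeys
\begin{equation}
c\,t'=\sqrt\rho\,\frac{1-t^2}{x}-\frac{\ka_+-\ka_-t^2}{\sqrt\rho}
+\left(\frac{N_C}2-\frac nx\right)\frac tc,\qquad
t(0)=\frac1{\sqrt\rho},\quad t(1)=0 .
\label{ric}
\end{equation}
Wherever $t=1$, the derivative $t'$ has the sign of $y(x)=(N_C/2-n/x)/c-q/\sqrt\rho$.
This includes $x=0$ for the nucleon, where $3t'(0)=y(0)$. The function $y$ is
strictly increasing. For $n=1$ this follows from $2x^2c^3y'=2-3x+N_Cx^2/2>0$.
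A maximal interval with $t>1$ would need $y\ge0$ at its left end and $y\le0$ at
its right end, which is impossible. Hence $t\le1$, and $S>0$.
In particular $q_\Sigma$ decreases strictly from $m$. It is the positive root of
(\ref{q}) until that root vanishes, which can happen only once, and the negative root
afterwards.

From here on we consider the nucleon. Equations (\ref{first}) become
\begin{equation}
(xv)'=(1-\ka_-x)\,u,\qquad(xc^{2k+2}u)'=c^{2k}(1-\ka_+x)\,v .
\label{nuc}
\end{equation}
Let $Z_j=\int_0^1x^{j+1}cf_+f_-\,dx$. Integrating the derivatives of
$x^2c^2f_-^2$ and $x^2c^2f_+^2$ over $[0,1]$ gives
$2(Z_0-\ka_-Z_1)=(k+1)\dot\ka_-$ and $2(Z_0-\ka_+Z_1)=-k\dot\ka_+$.
With $\ka_+\dot\ka_-+\ka_-\dot\ka_+=1$ this means
\begin{equation}
2qZ_0=k+\ka_+\dot\ka_-,\qquad 4qZ_1=N_C\dot E+S .
\label{Z}
\end{equation}
Since $0<2Z_1<\dot E$, we conclude that $N_C/2<q\le m$. So $q$ is the positive
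root of (\ref{q}), and $S=[2-(E+m)\dot E]/q$. For $N_C=3$ and the leading current
this reads
\begin{equation}
\boxed{\;\frac{\Delta s(g)}{\Delta s(0)}
=\frac{10\left[1-(E+3)X_s\right]}{\sqrt{(E+3)^2-6\gamma\beta^2}}\;}
\label{ds}
\end{equation}
where $E/2\beta^2$ is the shift of the nucleon mass caused by the last term of
(\ref{H}). The strange axial charge is thus fixed by the mass shift and the
scalar strangeness content.

The same integrals determine the axial charge of neutron decay,
$g_A=\la{\cal A}^{11}-{\cal A}^{22}\ra$ in the proton. We eliminate
${\cal A}^{11}$ by $\sum_fP^{ff}_{ij}=\delta_{ij}$. From (\ref{ans}),
\[
\bar A_{2a}\Psi_a=\Phi z_1\bar z_2(w-u),\qquad
\epsilon_{ab}A_{2a}\Psi_b=-\Phi\bar z_3\det A\,(v+w|z_1|^2),
\]
and $\phi_-=\ka_-\Phi_1\bar z_3u$. Averaging over $|z_2|^2/x$ then gives
\begin{gather*}
\la P_+^{22}\ra=\tfrac13(1-\dot\ka_+-2Z_0),\qquad
\la p^{22}\ra=\tfrac13(\dot\ka_++2\dot\ka_-),\\
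\la G_-^{22}\ra=-\tfrac13\ka_-(\dot\ka_++2Z_1),\qquad
\la G_-^{33}\ra=\ka_-Z_1 .
\end{gather*}
Equations (\ref{r1}) and (\ref{r2}) hold for all flavors, and
$\la L^{11}-L^{22}\ra=1$. With $g_0=(2-\dot E+8Z_0)/3$ they yield
\begin{equation}
g_A=a_1g_0+\frac{a_2}3S
+a_3\left[1-\frac{g_0}2-\frac{N_C+6}6S-\frac43\ka_-(Z_1+2\dot\ka_+)\right].
\label{gA}
\end{equation}
For $N_C=3$ one finds $g_0=\frac75(1+\frac9{175}\gamma\beta^2+\ldots)$, in
agreement with the perturbative slope $0.0514$ \cite{We96}.

We now prove that {\it $X_s$ and $S/X_s$ decrease strictly with $g$.}
Let ${\cal N}=x(f_+^2+f_-^2)$ be the probability density of $x$, and let $g>0$.

(i) The ratio $t$ decreases with $x$. Otherwise there is a maximal interval
$(x_1,x_2)$ on which $t'>0$. Its ends are interior points, because $t(0)=1$,
$t(1)=0$ and $0<t\le1$ in between. Thus $t'=0$ at both ends and
$t''(x_1)\ge0\ge t''(x_2)$. At a critical point (\ref{ric}) gives
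\[
c\,t''=\frac{N_Ct}{4c^3}-\frac{1-t^2}{x^2}.
\]
The right hand side increases strictly with both $x$ and $t$. It is therefore larger at
$x_2$ than at $x_1$, a contradiction. By analyticity the decrease is strict.

(ii) The ratio $t$ increases with $g$. Differentiating (\ref{nuc}) yields
\[
\left[x^2c^{2k+2}(v\dot u-u\dot v)\right]'=x^2f_-^2\,(\dot\ka_-t^2-\dot\ka_+).
\]
The square bracket vanishes at $x=0$ and $x=1$. By (i) its derivative changes sign
once, from positive to negative. It is thus positive in between, so $\dot t>0$.

(iii) The function $\dot{\cal N}/{\cal N}$ decreases with $x$. Differentiate the
Euler--Lagrange equations of (\ref{form}) with respect to $g$ and add the Wronskian
identities for $u$ and $v$. The coupling terms cancel, and
\[
x^2c^2\left[f_+^2\left(\frac{\dot u}u\right)'+f_-^2\left(\frac{\dot v}v\right)'\right]
=\int_0^xd\tilde x\,(\tilde x-\dot E)\,{\cal N}(\tilde x)<0
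\]
for $0<x<1$, since $\dot E=\la x\ra$. With $\theta=t^2/(1+t^2)$ we have
\[
\frac12\left(\frac{\dot{\cal N}}{\cal N}\right)'
=\theta\left(\frac{\dot u}u\right)'+(1-\theta)\left(\frac{\dot v}v\right)'
+\theta'\,\frac{\dot t}t .
\]
The sum of the first two terms was just shown to be negative. The third is
negative by (i) and (ii).

Now $\ddot E$ is the covariance of $x$ and $\dot{\cal N}/{\cal N}$, and this is negative
by (iii). The ratio $S/\dot E$ is the mean of $\sigma=(1-t^2)/(1+t^2)$ in the
distribution $x{\cal N}/\dot E$. Its derivative is the mean of $\dot\sigma$ plus
the covariance of $\sigma$ and $\dot{\cal N}/{\cal N}$ in that distribution. The
former is negative by (ii), the latter by (i) and (iii). This proves the claim.
For the leading current it implies
\begin{equation}
0<\frac{\Delta s(g)}{\Delta s(0)}<\frac{X_s(g)}{X_s(0)}<1\qquad(g>0).
\label{mono}
\end{equation}

Finally let $g\to\infty$. As $S$ decreases and $\int_0^gS\,d\tilde g=m-q<\frac32$, we have
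$gS\to0$. Because $q$ is bounded, $\ka_-=\sqrt g+O(1)$. At $g=0$ we have $t=c$, so
(ii) gives $c\le t\le1$, that is $1\le u/v\le1/c$. Integrating
\[
\frac{v'}v=\frac{u/v-1}{x}-\ka_-\frac uv
\]
shows that $v(x)/v(0)\le4e^{-\ka_-x}$, and that $v(\zeta/\ka_-)/v(0)\to e^{-\zeta}$ at fixed $\zeta$.
By dominated convergence the moments of $\ka_-x$ tend to those of the density
$4\zeta e^{-2\zeta}$. Hence $\la x\ra\sim g^{-1/2}$, $\la x^2\ra\sim3/(2g)$ and
$\la x^3\ra=O(g^{-3/2})$. The bounds on $t$ also give
\[
2Z_1=\left\la xc\,\frac{2t}{1+t^2}\right\ra
=\la x\ra-\tfrac12\la x^2\ra+O(\la x^3\ra).
\]
From (\ref{Z}) we obtain $q=N_C/2+3N_C/(8\sqrt g)+o(g^{-1/2})$. Being monotonic,
$S=-\dot q$ lies between the difference quotients of $-q$ over $[(1-\varepsilon)g,g]$ and
$[g,(1+\varepsilon)g]$. Taking $g\to\infty$ and then $\varepsilon\to0$ gives
\begin{equation}
S\sim\frac{3N_C}{16\,g^{3/2}}\sim\frac{3N_C}2\,X_s^3,\qquad
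\int_0^\infty S\,dg=\frac32 .
\label{cube}
\end{equation}

\section{CONCLUSIONS}

Flavor symmetry breaking destroys the SU(3) multiplets of the rigid rotator, but it
leaves the charge $K$ conserved. Through (\ref{alg}) the spectrum then determines the
strange axial charges of $N,\Lambda,\Sigma,\Xi$, the ratios $g_A/g_V$ of the four
strangeness changing transitions, and $g_A$ of the nucleon. The formulas
(\ref{main}), (\ref{U}) and (\ref{gA}) cover the complete operator (\ref{cur}) at
any strength of symmetry breaking and need no wave functions.

They also make the observation of \cite{We98} precise. For the leading current a
hyperon decay measures a difference of two eigenvalues $q$ divided by $g$, while
$\Delta s$ measures the slope of one of them. The decays continue to obey the SU(3) relation
(\ref{loop}) exactly, even as $\Delta s$ of the proton falls monotonically to zero,
faster than the scalar strangeness content. Agreement with that relation therefore
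says nothing about the validity of SU(3) for $\Delta s$.

These statements concern the Hamiltonian (\ref{H}) and the current (\ref{cur}).
We have not obtained closed forms for $g_V$ itself or for $\Sigma\to\Lambda$.
Further symmetry breaking operators and the deformation of the soliton profile
in the slow rotator \cite{We98} are not included. The value of $\Delta s$ in QCD
is the subject of lattice calculations \cite{Lat}.

\begin{thebibliography}{99}
\bibitem{Wi79} E. Witten, Nucl. Phys. B160 (1979) 57; B223 (1983) 422, 433.
\bibitem{Sk61} T.H.R. Skyrme, Proc. Roy. Soc. A260 (1961) 127.
\bibitem{Gu84} E. Guadagnini, Nucl. Phys. B236 (1984) 35.
\bibitem{We00} H. Weigel, {\it Hyperon beta-decay and axial charges of the Lambda
in view of strongly distorted baryon wave-functions}, hep-ph/0005115.
\bibitem{Ya88} H. Yabu and K. Ando, Nucl. Phys. B301 (1988) 601.
\bibitem{Pa89} N.W. Park, J. Schechter and H. Weigel, Phys. Lett. B224 (1989) 171.
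\bibitem{Pa90} N.W. Park, J. Schechter and H. Weigel, Phys. Lett. B228 (1989) 420;
Phys. Rev. D41 (1990) 2836.
\bibitem{We98} H. Weigel, {\it Hyperons as collective excitations of chiral
solitons}, hep-ph/9807419.
\bibitem{We96} H. Weigel, Int. J. Mod. Phys. A11 (1996) 2419, hep-ph/9509398.
\bibitem{We25} H. Weigel, {\it Chiral solitons}, arXiv:2503.20534.
\bibitem{Ki97} H.-C. Kim, M.V. Polyakov, M. Prasza\l owicz and K. Goeke,
hep-ph/9709221.
\bibitem{Ka90} D.B. Kaplan and I. Klebanov, Nucl. Phys. B335 (1990) 45.
\bibitem{Ra82} T. Ratiu, Amer. J. Math. 104 (1982) 409.
\bibitem{Bo08} A.V. Bolsinov and B. Jovanovi\'c, J. Phys. A39 (2006) L247;
Comment. Math. Helv. 83 (2008) 679.
\bibitem{Fe10} B. Feigin, E. Frenkel and V. Toledano Laredo, Adv. Math. 223 (2010) 873.
\bibitem{Ga67} W. Gautschi, SIAM Rev. 9 (1967) 24.
\bibitem{PDG} S. Navas et al. (Particle Data Group), Phys. Rev. D110 (2024) 030001.
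We use the sign convention in which $g_A/g_V>0$ for the neutron.
\bibitem{Lat} A. Barone et al., arXiv:2605.06559;
C. Alexandrou et al., arXiv:2611.10816.
\end{thebibliography}

\end{document}
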